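\documentclass[preprint,amsmath,amssymb,aps,prd]{revtex4-2}
\allowdisplaybreaks[1]
\newcommand{\FT}{\mathcal F}
\newcommand{\Vis}{\mathcal V}
\newcommand{\NN}{\mathcal N}

\begin{document}

\title{Exact output of a quantum Michelson interferometer and a power-independent limit on gravitational wave memory detection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve a quantum Michelson interferometer with unlinearized radiation pressure for an arbitrary train of photons, damped mirrors at any temperature and an arbitrary gravitational waveform. This extends the single-photon, first-order result of Guo and Wang. For a continuous coherent beam we obtain the noise spectrum of the best linear readout, including back-action evasion, in closed form. It contains an intermodulation term that the linearized theory misses and that no choice of laser power removes. Let the mirrors have frequency $\Omega_m$, damping rate $\gamma$ and recoil rate $\nu$, and put $\NN=(\gamma\Omega_m^2/\nu^3)^{1/2}$. For short storage times, the phase noise well above resonance is at least $(32/27)^{1/4}/(\NN|\Omega|)$. The squared signal-to-noise ratio of a memory with phase amplitude $\theta_0$ is at most $2^{-3/4}\NN\theta_0^2$. Both bounds hold at every power, up to explicit corrections, and both constants are sharp for heavy mirrors. We also include a stochastic memory background exactly. The previously proposed noise that is quadratic in its strength turns out to be classical, while the true mixed quantum and memory noise starts at linear order.
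\end{abstract}
\maketitle

\section{Introduction}

A burst of gravitational waves leaves free test masses permanently displaced \cite{memory}. This memory effect is a target of present and planned detectors. Many unresolved bursts add up to a stochastic gravitational wave memory background (SGWMB), which may be Gaussian or intermittent \cite{ZhaoCao,Buda}.

The quantum noise against which memory must be measured is normally computed by linearizing the radiation pressure. Shot noise and back-action then give the standard quantum limit (SQL) \cite{Caves}. A variational readout removes the back-action \cite{VZ,Kimble}, and the remaining optical noise falls inversely with power, as the quantum Cram\'er--Rao bound allows \cite{TWC}. In this theory a lossless detector with enough power sees an arbitrarily small memory step.

Guo and Wang \cite{GW} kept the nonlinear coupling. They found the output for one photon and ground-state mirrors to first order in the tidal force. They also proposed, on phenomenological grounds, that an SGWMB produces a new quantum noise limit, and they left coherent light and consecutive photons open. Exact solutions are known for a closed cavity \cite{Bose}, also with a time-dependent gravitational force \cite{Qvarfort21} or a mechanical bath \cite{Qvarfort23}, and for one beam in a Kerr medium with delayed response \cite{BKH}. Clarke \emph{et al.} \cite{Clarke} derived a stochastic master equation for nonlinear position measurement.

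It is also known that nonlinearity can limit a readout. It bounds spin squeezing \cite{KU} and causes thermal intermodulation noise in cavities \cite{TIN}. Closest to our subject, Vyatchanin and Matsko \cite{VM} showed that it limits a quadrature measurement of force that is shorter than the cavity relaxation time, and they proposed nonlinear detection as one remedy. We know of no exact limit for continuous operation that is optimized over both the power and the readout.

Here we derive such a limit. Our method combines the idea behind Ref.~\cite{BKH}, that the photon flux is conserved, with the product formulas familiar from Ising dynamics \cite{Ising}. The main new results are the exact optimal spectrum \eqref{S}, the noise floors \eqref{general} and \eqref{floor}, the memory bound \eqref{ceiling}, and the sharpness of the last two.

Section~\ref{sec:H} sets up the Hamiltonian. Section~\ref{sec:out} derives the output and the limits. Section~\ref{sec:disc} compares with Ref.~\cite{GW}, adds the SGWMB and estimates magnitudes. Section~\ref{sec:con} concludes, and two appendices contain the longer calculations.

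\section{Hamiltonian for a train of photons}\label{sec:H}

We keep the layout of Ref.~\cite{GW}. Light enters the west port of a balanced beam splitter, and the south input is in vacuum. The arms $j=1,2$ have length $L$ and end in identical mirrors of mass $m$. A wave with differential strain $h(t)$ exerts tidal forces with $F_1-F_2=mL\ddot h$. If photon $a$ enters its arm at time $t_a$, the Hamiltonian in the frame rotating at the optical frequency $\omega$ is
\begin{equation}\label{H}
H(t)=\sum_{j=1,2}\big[H_j-F_j(t)x_j-\hbar G\,n_j(t)x_j\big],\qquad
n_j(t)=\sum_{a\text{ in arm }j}w(t-t_a).
\end{equation}
Here $H_j$ is any quadratic Hamiltonian for mirror $j$ and its heat bath, and the window $w\ge0$ has unit integral. Take $G=\omega\tau_s/L$ and $w=1/\tau_s$ on $[0,\tau_s]$. The last term is then the coupling $-\hbar\omega a_j^\dagger a_jx_j/L$ \cite{Law}, acting for a fixed storage time $\tau_s$ as in Ref.~\cite{GW}. Any number of photons may be stored at once.

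The Hamiltonian conserves the arrival time and the arm of each photon. The observables below also commute with the arrival times, so we may fix the $t_a$ and average over them at the end. Each photon is then a two-level system, with $\sigma_a=+1$ for arm 1 and $\sigma_a=-1$ for arm 2. The beam splitter prepares it in $(|+\rangle+|-\rangle)/\sqrt2$.

Let $x_j^0(t)$ be the Heisenberg position under $H_j$ alone, and let $\chi$ be the retarded susceptibility, so that
\begin{equation}
[x_j^0(t),x_j^0(s)]=-i\hbar\,[\chi(t-s)-\chi(s-t)].
\end{equation}
The mirrors start in independent thermal states at temperature $T\ge0$. We define
\begin{align}
\theta(t)&=G\int ds\,w(s-t)\,[\chi*(F_1-F_2)](s),\\
X(t)&=G\int ds\,w(s-t)\,[x_1^0(s)-x_2^0(s)],\\
K(t-t')&=\hbar G^2\iint ds\,ds'\,w(s-t)\,\chi(s-s')\,w(s'-t').
\end{align}
Thus $\theta$ is the classical signal phase and $X$ is the phase due to free mirror motion. The kernel $K$ is the phase that one photon imprints on another in the same arm. Subscripts will denote times, as in $X_a=X(t_a)$ and $K_{ab}=K(t_a-t_b)$. The operator $X$ is Gaussian with zero mean and
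\begin{equation}\label{comm}
[X_a,X_b]=-2i(K_{ab}-K_{ba}),\qquad \tfrac12\langle\{X_a,X_b\}\rangle\equiv C(t_a-t_b).
\end{equation}
We write $\tilde f(\Omega)=\FT[f]=\int f(t)e^{i\Omega t}dt$ and $(f\star f)(t)=\int f(t+r)f(r)\,dr$. All spectra are two-sided.

\section{Exact output and limits of the interferometer}\label{sec:out}

\subsection{Arbitrary photon trains}

For a fixed assignment $\sigma$ of arms, Eq.~\eqref{H} describes linear systems driven by known forces. In the interaction picture of $\sum_j(H_j-F_jx_j)$, commutators of positions are numbers, so the Magnus series stops at second order. Its second term is $\frac i2\sum K_{ab}$, summed over ordered pairs in the same arm, including $a=b$. The indicator of the same arm is $(1+\sigma_a\sigma_b)/2$, and therefore
\begin{equation}\label{U}
U_\sigma=U_c\,\exp\Big[\frac i2\sum_a\sigma_a(\theta_a+X_a)\Big]\exp\Big[\frac i4\sum_{a,b}K_{ab}\sigma_a\sigma_b\Big].
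\end{equation}
The unitary $U_c$ involves only $x_1^0+x_2^0$. It is independent of $\sigma$ and commutes with $X$, so it cancels below.

For each photon define $s^z|\sigma\rangle=\sigma|\sigma\rangle$ and $s^{\pm}\equiv s^x\pm is^y=2|\mp\rangle\langle\pm|$. The projectors on the south and west outputs are $(1\mp s^x)/2$. Choose disjoint sets of photons $A$ and $A'$, and signs $\mu_a$ for $a\in A$. The operator $\prod_{a\in A}s_a^{\mu_a}$ maps a configuration $\sigma$ with $\sigma_a=\mu_a$ on $A$ to the configuration $\sigma'$ that is reversed on $A$.

Put $X_A=\sum_{a\in A}\mu_aX_a$ and $X_\sigma=\frac12\sum_{c\notin A}\sigma_cX_c$. Equation~\eqref{comm} gives
\begin{equation}
e^{-i(X_\sigma-X_A/2)}e^{i(X_\sigma+X_A/2)}
=e^{iX_A}\exp\Big[\frac i2\sum_{a\in A,\,c\notin A}\mu_a\sigma_c(K_{ac}-K_{ca})\Big].
\end{equation}
The last factor of Eq.~\eqref{U} contributes to $U_{\sigma'}^\dagger U_\sigma$ the same phase, with $K_{ac}+K_{ca}$ in place of $K_{ac}-K_{ca}$. Hence
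\begin{equation}
U_{\sigma'}^\dagger U_\sigma=\exp\Big[i\sum_{a\in A}\mu_a\theta_a+iX_A+i\sum_{c\notin A}\sigma_ck(t_c)\Big],
\qquad k(r)=\sum_{a\in A}\mu_aK(t_a-r).
\end{equation}
The remaining $\sigma_c$ are independent and uniformly distributed. Averaging over them and over the Gaussian operator $X_A$ yields
\begin{align}\label{exact}
\Big\langle\prod_{a\in A}s_a^{\mu_a}\prod_{b\in A'}s_b^z\Big\rangle
={}&\exp\Big[i\sum_{a\in A}\mu_a\theta_a-\frac12\sum_{a,a'\in A}\mu_a\mu_{a'}C_{aa'}\Big]\nonumber\\
&\times\prod_{b\in A'}i\sin k(t_b)\prod_{c\notin A\cup A'}\cos k(t_c).
\end{align}
These products span all operators on the photons. Equation~\eqref{exact} therefore gives the complete output state for any arrival times, to all orders in the coupling and the wave.

\subsection{Continuous beam and the best linear readout}

For a coherent beam of flux $\Phi$, the arrival times form a Poisson process. Let each photon be detected with probability $\eta$ after leaving the arms. We assume that $K$ and $\tilde C$ are bounded and integrable, as they are for damped mirrors, and we let the duration of the beam tend to infinity.

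We use two standard properties of the Poisson process \cite{LP}. The density for finding $n$ distinct points at given times is $\Phi^n$, and the other points again form a Poisson process of rate $\Phi$. Also, $\mathbb E\prod_cf(t_c)=\exp[-\Phi\int(1-f)]$. Each photon in $A\cup A'$ thus contributes a density $\eta\Phi$, and the last product in Eq.~\eqref{exact} becomes $\exp\{-\Phi\int[1-\cos k(r)]dr\}$.

Define the currents $J_i(t)=\sum_as_a^i\,\delta(t-t_a)$, where $i=0,x,y,z$, $s^0=1$, and the sum is over detected photons. The one-photon case of Eq.~\eqref{exact} gives $\langle J_x+iJ_y\rangle=\eta\Phi\Vis e^{i\theta(t)}$. The mean output fluxes are therefore
\begin{equation}\label{mean}
\langle N_{S,W}(t)\rangle=\frac{\eta\Phi}{2}\big[1\mp\Vis\cos\theta(t)\big],\qquad
\Vis=\exp\Big[-\frac{C(0)}2-\Phi\int(1-\cos K)\,dt\Big].
\end{equation}

For the noise we set $\theta=0$ and introduce
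\begin{gather}
\Gamma=\FT[\sin K],\qquad R_q=\Phi\,(\sin K\star\sin K),\qquad R=C+R_q,\nonumber\\
B=\Phi\,(1-\cos K)\star(1-\cos K).\label{RB}
\end{gather}
The identity
\begin{equation*}
1-\cos(\alpha\mp\beta)=(1-\cos\alpha)+(1-\cos\beta)-(1-\cos\alpha)(1-\cos\beta)\mp\sin\alpha\sin\beta
\end{equation*}
shows that, for two different photons a time $t$ apart,
\begin{equation}
\langle s^+s^\mp\rangle=\langle s^-s^\pm\rangle=\Vis^2e^{B(t)\pm R(t)},\qquad
\langle s_a^\pm s_b^z\rangle=\pm i\Vis\sin K_{ab}.
\end{equation}
On a single photon, $s^x$, $s^y$ and $s^z$ anticommute and square to one, which adds white noise. The symmetrized spectra are thus
\begin{align}
S_{xx}&=\eta\Phi+(\eta\Phi\Vis)^2\FT[e^B\cosh R-1],&S_{zz}&=\eta\Phi,\nonumber\\
S_{yy}&=\eta\Phi+(\eta\Phi\Vis)^2\FT[e^B\sinh R],&S_{yz}&=(\eta\Phi)^2\Vis\,\Gamma.\label{spectra}
\end{align}
The same formulas show that $J_0$ and $J_x$ are uncorrelated with $J_y$ and $J_z$.

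By a \emph{linear readout} we mean any observable $O=\sum_i\int u_i(t)J_i(t)\,dt$ with real square-integrable weights. It is measured by recombining the arms with a time-dependent phase and splitting ratio, and then forming a weighted sum of the counts at the two outputs. This class contains offset readout, homodyne detection against the bright port, and the time-dependent variational measurement of Ref.~\cite{VZ}.

For a signal $\epsilon\theta(t)$, let $\rho^2$ be the largest value of $(\partial_\epsilon\langle O\rangle)^2/\mathrm{Var}\,O$ at $\epsilon=0$ in this class. The response is $\eta\Phi\Vis\int u_y\theta\,dt$, so $u_0=u_x=0$ is optimal. Minimizing the variance over $\tilde u_z$ replaces $S_{yy}$ by $S_{yy}-|S_{yz}|^2/S_{zz}$. The Cauchy--Schwarz inequality then gives the matched-filter formula
\begin{equation}\label{rho}
\rho^2=\int\frac{d\Omega}{2\pi}\frac{|\tilde\theta(\Omega)|^2}{S(\Omega)},
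\end{equation}
with the exact phase noise spectrum
\begin{equation}\label{S}
S(\Omega)=\frac1{\eta\Phi\Vis^2}+\tilde C+(1-\eta)\Phi|\Gamma|^2+\FT\big[e^B\sinh R-R\big].
\end{equation}
A fixed-phase readout has $u_z=0$, and its spectrum is larger by $\eta\Phi|\Gamma|^2$. Setting $\Vis=1$ and $\Gamma=\tilde K$ and dropping the last term recovers the linearized theory, whose SQL is $2|\tilde K|$.

The functions $C$, $R_q$ and $B$ have nonnegative spectra, and $e^B\sinh R-R$ is a power series in them with nonnegative coefficients. Products transform into convolutions, so every term of the series adds noise at every frequency. Keeping just one term gives
\begin{equation}\label{key}
S\ \ge\ \frac1\Phi+\tilde C+\frac16\FT[R_q^3],\qquad \tilde R_q=\Phi|\Gamma|^2 .
\end{equation}
The last term is back-action that has been mixed with itself by the sinusoidal fringe. It is uncorrelated with $J_z$, so it cannot be subtracted, and it grows as $\Phi^3$.

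A first consequence holds for every suspension and storage time. Fix $\Omega>0$ and suppose that $|\Gamma(\Omega')|\ge\Gamma_0$ for $\Omega/2\le|\Omega'|\le3\Omega/2$. In the triple convolution, keep the region where two frequencies lie in the positive band and one in the negative band. It consists of three hexagons of area $3\Omega^2/4$ each, so $\FT[R_q^3]\ge9\Omega^2\Phi^3\Gamma_0^6/(16\pi^2)$. Since
\begin{equation}\label{min}
\min_{\Phi>0}\big(\Phi^{-1}+b\Phi^3\big)=\tfrac43(3b)^{1/4},
\end{equation}
we obtain, at every power,
\begin{equation}\label{general}
S(\Omega)\ge\Big(\frac{8}{9\pi^2}\Big)^{1/4}\Omega^{1/2}\,\Gamma_0^{3/2}.
\end{equation}

\subsection{Sharp limits for suspended mirrors}

We now take viscously damped oscillators and a short storage time, so that $w$ is a delta function at fixed $G$. With the recoil rate $\nu=\hbar G^2/m$ and $D(\Omega)=\Omega_m^2-\Omega^2-i\gamma\Omega$, we have
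\begin{equation}\label{osc}
\tilde K=\frac\nu D,\qquad
\tilde C=\frac{2\nu\gamma|\Omega|}{|D|^2}\coth\frac{\hbar|\Omega|}{2k_BT},\qquad
\tilde\theta=-\frac{GL\Omega^2\tilde h}{D}.
\end{equation}
Introduce the dimensionless quantities
\begin{equation}
\NN=\Big(\frac{\gamma\Omega_m^2}{\nu^3}\Big)^{1/2},\qquad
V=\frac{\Phi\nu^2}{2\gamma\Omega_m^2},\qquad
\delta=\frac{2\nu^2}{3\gamma\Omega_m}.
\end{equation}
Here $V$ is the variance of the back-action phase in the linearized theory. We assume $\delta<1$, which macroscopic mirrors satisfy by many orders of magnitude.

Let $r(t)$ have the spectrum $\tilde r=2\gamma\Omega_m^2/|D|^2$, so that $r(0)=1$. Appendix~\ref{app:est} proves the two estimates
\begin{gather}
(1-\delta)^2V\tilde r\le\tilde R_q\le(1+\delta)^2V\tilde r\quad\text{for all }\Omega,\label{est1}\\
\FT[r^3]\ge3\tilde r\quad\text{for }|\Omega|\ge2\Omega_m.\label{est2}
\end{gather}
Inserting them into Eq.~\eqref{key} gives
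\begin{equation}\label{lower}
S\ge\frac1\Phi+\frac{(1-\delta)^6\Phi^3}{8\NN^4|D|^2},\qquad|\Omega|\ge2\Omega_m .
\end{equation}
By Eq.~\eqref{min}, for all $\Phi$, $\eta$ and $T$,
\begin{equation}\label{floor}
\boxed{\ S(\Omega)\ge\Big(\frac{32}{27}\Big)^{1/4}\frac{(1-\delta)^{3/2}}{\NN\,|D(\Omega)|^{1/2}},\qquad|\Omega|\ge2\Omega_m.\ }
\end{equation}
In the free-mass band $|D|^{1/2}\simeq|\Omega|$, so this is a $1/f$ floor. It scales as $\hbar^{3/2}$.

Next consider a memory waveform with $\int|\dot h|\,dt\le\Delta h$, such as any monotone rise by $\Delta h$. Put $\theta_0=GL\Delta h$. Then $|\tilde\theta|\le\theta_0|\Omega|/|D|$, with equality for a step. Split the integral \eqref{rho} at $|\Omega|=\Lambda\Omega_m$, for any $\Lambda\ge2$. Below this frequency, use $|D|^2S\ge|D|^2\tilde C\ge2\nu\gamma|\Omega|$. Above it, use Eq.~\eqref{lower}, the inequality $|D|\ge(1-\Lambda^{-2})\Omega^2$, and
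\begin{equation}\label{int}
\int_{-\infty}^\infty\frac{d\Omega}{2\pi}\frac{\Omega^2}{a\Omega^4+b}=\frac1{2^{3/2}a^{3/4}b^{1/4}} .
\end{equation}
Here $a\propto\Phi^{-1}$ and $b\propto\Phi^3$, so the flux cancels. For all $\Phi$, $\eta$ and $T$ we find
\begin{equation}\label{ceiling}
\boxed{\ \frac{\rho^2}{\theta_0^2}\le\frac{2^{-3/4}\,\NN}{[(1-\delta)(1-\Lambda^{-2})]^{3/2}}+\frac{\Lambda^2\Omega_m^2}{4\pi\nu\gamma}.\ }
\end{equation}
The second term is absent if the weights contain only frequencies above $\Lambda\Omega_m$. In any case its ratio to $\NN$ is $\Lambda^2(\nu\Omega_m^2/\gamma^3)^{1/2}/4\pi$, which vanishes for heavy mirrors. The linearized theory, in contrast, gives $\rho\to\infty$ for a step as $\Phi\to\infty$ with $\eta=1$.

Both constants are optimal. Take a step and $\eta=1$, and let $\nu\to0$ at fixed $\gamma$, $\Omega_m$, $T$ and $V$. Appendix~\ref{app:sharp} proves that
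\begin{equation}\label{curve}
\frac{\rho^2}{\NN\theta_0^2}\longrightarrow\frac{V^{1/2}e^{-3V/4}}{2(\cosh V-1)^{1/4}},
\end{equation}
and that the constant in Eq.~\eqref{floor} is approached as well. The right side of Eq.~\eqref{curve} tends to $2^{-3/4}$ as $V\to0$. In the other direction, let $\nu\to0$ and then $\Lambda\to\infty$ in Eq.~\eqref{ceiling}. Together these give
\begin{equation}\label{sharp}
\lim_{\nu\to0}\ \sup_\Phi\frac{\rho^2}{\NN\theta_0^2}=2^{-3/4}.
\end{equation}
In this limit the smallest memory that reaches $\rho=1$ is
\begin{equation}
\Delta h_{\min}=\frac{2^{3/8}}{GL}\Big(\frac{\nu^3}{\gamma\Omega_m^2}\Big)^{1/4}.
\end{equation}

For a fixed-phase readout, Eq.~\eqref{curve} holds with $\cosh V$ in place of $\cosh V-1$. At $V=0.57$ it gives $0.237$, compared with $2^{-3/4}=0.595$. When the power is unrestricted, linear back-action evasion therefore improves $\rho^2$ for a step by a factor of only about $2.5$.

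\section{Discussion}\label{sec:disc}

\subsection{Relation between the output phase and the memory}

Apply Eq.~\eqref{exact} to one photon and undamped ground-state mirrors, with the rectangular window and a fixed phase $\varphi_0$ between the arms. Then $C(0)=4\kappa^2(1-\cos\Omega_m\tau_s)$, where $\kappa^2=\hbar\omega^2/(2m\Omega_m^3L^2)$, and
\begin{equation}\label{single}
\langle N_{S,W}\rangle=\frac12\mp\frac12e^{-2\kappa^2(1-\cos\Omega_m\tau_s)}\cos(\varphi_0+\theta).
\end{equation}
Suppose that a differential memory $z^{dm}$ arrives a time $\tau^{dm}$ before the photon leaves. For nearly free mirrors, $\theta=\omega z^{dm}\tau^{dm}$. For $\kappa\ll1$, the first-order term of Eq.~\eqref{single} is then $\pm\frac12\omega z^{dm}\tau^{dm}\sin\varphi_0$. This is the memory correction of Ref.~\cite{GW}, where $\varphi_0=\omega(\tau_1-\tau_2)$ comes from the difference of storage times.

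The correction is thus the first Taylor term of the ordinary signal phase. In Eq.~\eqref{H} the mirror displacement already carries the whole effect of the wave, so including it again in $\tau_1-\tau_2$ counts it twice. By Eq.~\eqref{mean}, the output phase stays exactly linear in the strain at any power. Quantum fluctuations change only the visibility and the noise.

\subsection{Noise from consecutive memory events}

Let memory events arrive as a Poisson process of rate $\lambda$. Each adds an independent random waveform $\vartheta$ to the signal phase. We assume that $\vartheta$ and $-\vartheta$ have the same distribution, and that $\mathbb E(\int|\vartheta|)^2$ and $\mathbb E\int\vartheta^2$ are finite. Averaging Eq.~\eqref{exact} over the events replaces $\exp(i\sum\mu_a\theta_a)$ by
\begin{equation}
\exp\Big\{-\lambda\,\mathbb E\int dr\,\Big[1-\cos\sum_{a\in A}\mu_a\vartheta(t_a-r)\Big]\Big\}.
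\end{equation}
This has the same form as the factor produced by the other photons. The spectra \eqref{spectra} therefore remain exact, for Gaussian and intermittent backgrounds alike, after the replacements
\begin{gather}
R\to R+R_m,\qquad R_m=\lambda\,\mathbb E[\sin\vartheta\star\sin\vartheta],\nonumber\\
B\to B+\lambda\,\mathbb E[(1-\cos\vartheta)\star(1-\cos\vartheta)],\qquad
\ln\Vis\to\ln\Vis-\lambda\,\mathbb E\!\int(1-\cos\vartheta)\,dt .
\end{gather}
The added spectra are nonnegative, so all the bounds above continue to hold.

In the limit of many small steps at fixed $Q=\lambda\,\mathbb E\Delta h^2$, we have $\tilde R_m=G^2L^2Q\,\Omega^2/|D|^2$. With $\Vis$, $B$ and $R$ denoting their values without the background, the optimal spectrum is
\begin{equation}
S=\frac{e^{R_m(0)}}{\eta\Phi\Vis^2}+\FT\big[e^B\sinh(R+R_m)\big]-\eta\Phi|\Gamma|^2 .
\end{equation}
To first order in $Q$, the background adds the classical red spectrum $\tilde R_m$ and the mixed term
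\begin{equation}\label{mixed}
S_{\rm mix}=\frac{R_m(0)}{\eta\Phi\Vis^2}+\FT\big[R_m\,(e^B\cosh R-1)\big].
\end{equation}
This is the noise produced jointly by memory and by the fluctuations of the light and mirrors. It is linear in $Q$.

Reference~\cite{GW} proposed instead a spectrum proportional to $Q^2/f^2$, with a coefficient free of $\hbar$. Such a term does occur at the dark fringe, where $S_{xx}$ contains $\frac12\FT[R_m^2]\simeq R_m(0)\tilde R_m$ at high frequency. However, it survives when $R=B=0$, so it is the classical square-law response of that fringe. Under the same conditions, and without shot noise, $S$ reduces to $\FT[\sinh R_m]$, which has no $Q^2$ term. The proposed spectrum is therefore not a quantum noise limit.

\subsection{Magnitude and scope of the limit}

In the free-mass band, the ratio of the floor \eqref{floor} to the SQL $2\nu/\Omega^2$ is $0.52\,|\Omega|/(\NN\nu)$. Take the parameters of Ref.~\cite{GW}: $\omega/2\pi=282$~THz, $L=4$~km, $\tau_s=2$~ms and $\Omega_m/2\pi=1$~Hz. Let $\gamma=10^{-8}\Omega_m$. For $m=40$~kg the ratio at 10~Hz is $3\times10^{-5}$, so the floor does not affect present detectors. For $m=1$~mg and the same $G$, the ratio is $0.19$. At 10~mK the linearized theory would allow $0.04$, so the nonlinear floor is then the dominant limit.

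The results are exact for the Hamiltonian \eqref{H}. Like the model of Ref.~\cite{GW}, it has a fixed storage time and omits both the resonance of a Fabry--Perot cavity and radiative friction \cite{friction}. The bounds concern a continuous coherent beam and the linear readouts defined above. They do not cover squeezed or pulsed light, output filter cavities, feedback from the record, or nonlinear processing of the counts. In particular, they are not bounds on the quantum Fisher information. Equation~\eqref{ceiling} holds for any rise time, but we have shown it to be attained only for an ideal step and heavy mirrors.

\section{Conclusions}\label{sec:con}

Equation~\eqref{exact} gives the full output of the nonlinear quantum Michelson interferometer for any photon train, waveform and mirror temperature. For coherent light it leads to the closed spectrum \eqref{S} of the best linear readout. The memory correction of Ref.~\cite{GW} is the ordinary signal phase, and the mixed noise caused by an SGWMB is given to leading order by Eq.~\eqref{mixed}.

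Radiation-pressure nonlinearity does set a quantum limit with a red spectrum, and it does so without any gravitational background. It arises from the intermodulation of back-action, is independent of power, and bounds the detectability of memory with the sharp constant of Eq.~\eqref{sharp}. How far feedback or nonlinear processing can lower this limit remains to be determined.

\appendix

\section{Two spectral estimates}\label{app:est}

We first prove Eq.~\eqref{est1}. The kernel $K$ vanishes for $t<0$. For $t>0$ it solves $\ddot K+\gamma\dot K+\Omega_m^2K=0$, with $K(0)=0$ and $\dot K(0^+)=\nu$. The energy $\dot K^2+\Omega_m^2K^2$ decreases, so $|K|\le\nu/\Omega_m$. Direct integration gives $\int\dot K^2=\Omega_m^2\int K^2=\nu^2/2\gamma$.

The function $g=\sin K-K$ is continuously differentiable and satisfies
\begin{equation}
\ddot g+\gamma\dot g+\Omega_m^2g=\Omega_m^2(\sin K-K\cos K)-\dot K^2\sin K .
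\end{equation}
The Fourier transform of the left side is $D\Gamma-\nu$. Since $|\sin K-K\cos K|\le|K|^3/3$, we get
\begin{equation}
|D\Gamma-\nu|\le\frac{\nu}{\Omega_m}\Big(\frac{\nu^2}{6\gamma}+\frac{\nu^2}{2\gamma}\Big)=\delta\,\nu .
\end{equation}
Equation~\eqref{est1} follows, because $\tilde R_q=\Phi|\Gamma|^2$ and $V\tilde r=\Phi\nu^2/|D|^2$.

For Eq.~\eqref{est2}, use units with $\Omega_m=1$. The function $r$ is even, and for $t>0$ it solves $\ddot r+\gamma\dot r+r=0$ with $r(0)=1$ and $\dot r(0)=0$. Let $\lambda_\pm$ be the characteristic roots, which we may assume distinct by continuity in $\gamma$. Then $r^3$ is a combination of exponentials with exponents $3\lambda_\pm$ and $2\lambda_\pm+\lambda_\mp$. These are the roots of
\begin{equation}
P(s)=(s^2+3\gamma s+9)(s^2+3\gamma s+1+2\gamma^2).
\end{equation}
At $t=0^+$, the values of $r^3$ and its first three derivatives are $1$, $0$, $-3$ and $3\gamma$. Its Laplace transform is therefore
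\begin{equation}
\frac{s^3+6\gamma s^2+(7+11\gamma^2)s+15\gamma+6\gamma^3}{P(s)} .
\end{equation}
Taking twice the real part at $s=i\Omega$, with $p=\Omega^2$ and $y=\gamma^2$, gives
\begin{gather}
\FT[r^3]=\frac{6\gamma M}{|P(i\Omega)|^2},\qquad M=p^2+(2+13y)p+45+108y+36y^2,\\
|P(i\Omega)|^2=\big[(p-9)^2+9yp\big]\big[(p-1-2y)^2+9yp\big].
\end{gather}
On the other hand, $3\tilde r=6\gamma/|D|^2$ with $|D|^2=(p-1)^2+yp$. Expanding the polynomials, we find
\begin{equation}
\tfrac14\big(|D|^2M-|P(i\Omega)|^2\big)=(p-1)^2(5p-9)+y\,(47p^2-125p-54)+18y^2(p-4).
\end{equation}
Each term is nonnegative for $p\ge4$, which proves Eq.~\eqref{est2}.

\section{Sharpness of the constants}\label{app:sharp}

Set $\Omega_m=1$ and $\eta=1$, and let $\nu\to0$ at fixed $\gamma$, $T$ and $V>0$. Then $\Phi=2\gamma V/\nu^2$ and $\NN=\gamma^{1/2}\nu^{-3/2}$. Constants below may depend on the fixed parameters. We first show that, at $\Omega=\xi\nu^{-1/2}$ with $\xi\ne0$ fixed,
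\begin{equation}\label{point}
|D|^2S\longrightarrow\frac{e^V\xi^4}{2\gamma V}+2\gamma V(\cosh V-1).
\end{equation}
For this we write $S=1/(\Phi\Vis^2)+\FT[e^B\sinh R]-\tilde R_q$ and treat the terms in turn.

We have $C(0)=O(\nu)$ and $2\Phi\int(1-\cos K)\to V$, so $\Vis^2\to e^{-V}$. This gives the first term of Eq.~\eqref{point}. Equation~\eqref{est1} gives $|D|^2\tilde R_q\to2\gamma V$. It remains to prove that $|D|^2\FT[e^B\sinh R]\to2\gamma V\cosh V$.

For $\nu\le1$ define
\begin{equation}
W(\Omega)=\frac{(1+|\Omega|)^4}{1+\nu^{1/2}|\Omega|},\qquad
\|f\|=\int|\tilde f|\,\frac{d\Omega}{2\pi}+\sup_\Omega W|\tilde f| .
\end{equation}
The weight $W$ increases with $|\Omega|$ and satisfies $W(\Omega)\le16W(\Omega/2)$. In a convolution evaluated at $\Omega$, one of the two arguments has modulus at least $|\Omega|/2$. Hence $\|fg\|\le16\|f\|\,\|g\|$, uniformly in $\nu$.

We need the following three estimates in this norm.
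\begin{enumerate}
\item[(i)] We have $\|r\|=O(1)$, and Eq.~\eqref{est1} gives $\|R_q-Vr\|=O(\nu^2)$.
\item[(ii)] Equation~\eqref{osc} gives $\tilde C\le c\nu(1+|\Omega|)^{-3}$, so $\|C\|=O(\nu^{1/2})$.
\item[(iii)] The function $1-\cos K$ is continuously differentiable. Both it and its second derivative have $L^1$ norm $O(\nu^2)$. Hence $\tilde B\le c\Phi\nu^4(1+|\Omega|)^{-4}$ and $\|B\|=O(\nu^2)$.
\end{enumerate}
Summing the power series with the product inequality gives $\|e^B\sinh R-\sinh(Vr)\|=O(\nu^{1/2})$. At the chosen frequency $|D|^2/W\to1+|\xi|$. We may therefore replace $e^B\sinh R$ by $E=\sinh(Vr)$, which does not depend on $\nu$.

The function $E$ is even and is smooth for $t\ge0$, with exponentially decaying derivatives. It has $E'(0)=0$ and $E'''(0^+)=\gamma V\cosh V$. Four integrations by parts give $\Omega^4\tilde E\to2E'''(0^+)$ as $|\Omega|\to\infty$. This completes the proof of Eq.~\eqref{point}.

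For a step, Eq.~\eqref{rho} reads
\begin{equation}
\frac{\rho^2}{\theta_0^2}=\nu^{-3/2}\int\frac{d\xi}{2\pi}\frac{\xi^2}{|D|^2S}.
\end{equation}
The band $|\Omega|\le2$ contributes at most $1/(\pi\nu\gamma)=o(\nu^{-3/2})$, as in Eq.~\eqref{ceiling}. Outside it, Eq.~\eqref{lower} gives $|D|^2S\ge c(1+\xi^4)$ with $c>0$. Dominated convergence and Eq.~\eqref{int} now yield Eq.~\eqref{curve}. For the fixed-phase readout the term $-\tilde R_q$ is absent and the same argument applies.

Finally, Eq.~\eqref{point} gives
\begin{equation}
\NN|D|^{1/2}S\longrightarrow\frac{\gamma^{1/2}}{|\xi|^3}\Big[\frac{e^V\xi^4}{2\gamma V}+2\gamma V(\cosh V-1)\Big].
\end{equation}
Choose $V=6^{-1/4}\gamma^{-1/2}|\xi|$ and let $\xi\to0$. The right side tends to $\frac23\,6^{1/4}=(32/27)^{1/4}$, so the constant in Eq.~\eqref{floor} cannot be increased.

\begin{thebibliography}{99}
\bibitem{memory} D. Christodoulou, Phys. Rev. Lett. \textbf{67}, 1486 (1991); K. S. Thorne, Phys. Rev. D \textbf{45}, 520 (1992).
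\bibitem{ZhaoCao} Z.-C. Zhao and Z. Cao, Sci. China Phys. Mech. Astron. \textbf{65}, 119511 (2022).
\bibitem{Buda} J. Buda, A. Laeuger, and Y. Chen, arXiv:2609.19462.
\bibitem{Caves} C. M. Caves, Phys. Rev. Lett. \textbf{45}, 75 (1980).
\bibitem{VZ} S. P. Vyatchanin and E. A. Zubova, Phys. Lett. A \textbf{201}, 269 (1995).
\bibitem{Kimble} H. J. Kimble, Y. Levin, A. B. Matsko, K. S. Thorne, and S. P. Vyatchanin, Phys. Rev. D \textbf{65}, 022002 (2001).
\bibitem{TWC} M. Tsang, H. M. Wiseman, and C. M. Caves, Phys. Rev. Lett. \textbf{106}, 090401 (2011).
\bibitem{GW} Z.-K. Guo and X.-Y. Wang, \emph{Gravitational wave memory and quantum Michelson interferometer}, arXiv:2312.10454.
\bibitem{Bose} S. Bose, K. Jacobs, and P. L. Knight, Phys. Rev. A \textbf{56}, 4175 (1997).
\bibitem{Qvarfort21} S. Qvarfort, A. D. K. Plato, D. E. Bruschi, F. Schneiter, D. Braun, A. Serafini, and D. R\"atzel, arXiv:2008.06507.
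\bibitem{Qvarfort23} S. Qvarfort, arXiv:2308.01115.
\bibitem{BKH} L. Boivin, F. X. K\"artner, and H. A. Haus, Phys. Rev. Lett. \textbf{73}, 240 (1994).
\bibitem{Clarke} J. Clarke, P. Neveu, K. E. Khosla, E. Verhagen, and M. R. Vanner, Phys. Rev. Lett. \textbf{131}, 053601 (2023).
\bibitem{KU} M. Kitagawa and M. Ueda, Phys. Rev. A \textbf{47}, 5138 (1993).
\bibitem{TIN} S. A. Fedorov \emph{et al.}, arXiv:2004.05700; C. M. Pluchar, A. R. Agrawal, and D. J. Wilson, arXiv:2307.03309.
\bibitem{VM} S. P. Vyatchanin and A. B. Matsko, JETP \textbf{82}, 1007 (1996). Our description follows the abstract at istina.msu.ru/publications/article/1773160.
\bibitem{Ising} M. Foss-Feig, K. R. A. Hazzard, J. J. Bollinger, and A. M. Rey, Phys. Rev. A \textbf{87}, 042101 (2013).
\bibitem{Law} C. K. Law, Phys. Rev. A \textbf{51}, 2537 (1995).
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2017), Chaps. 3 and 4.
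\bibitem{friction} A. B. Matsko, E. A. Zubova, and S. P. Vyatchanin, Opt. Commun. \textbf{131}, 107 (1996).
\end{thebibliography}

\end{document}
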